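\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\mi}{\mathbf{I}}
\newcommand{\mj}{\mathbf{J}}
\newcommand{\mk}{\mathbf{K}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\mSpec}{maxSpec}
\DeclareMathOperator{\heit}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Band matrices and semi-toric degenerations]{From a band matrix to the semi-toric degeneration of Grassmann varieties}
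\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang and Littelmann recovered the Hodge degeneration of a Grassmann variety from valuations indexed by maximal chains, together with a triangulation of their common Newton-Okounkov body. We give a short, self-contained proof of this theorem, in which all the valuations are read off from the minors of one band matrix.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to derive the link between standard monomials and Newton-Okounkov bodies of Grassmann varieties, found by Fang and Littelmann \cite{FL}, from the expansion of a determinant.

Standard monomials go back to Hodge \cite{Hodge}. They lead to two flat degenerations of the Grassmann variety $\Gr_{d,n}$. One has a union of projective spaces as special fibre \cite{DEP}, the other a toric variety \cite{GL,Stu}. Toric degenerations are closely tied to valuations. It was shown in \cite{FL} that the first degeneration comes from a quasi-valuation in the sense of \cite{KM}.

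Here is the result. Let $1\le d<n$ and $N=d(n-d)$. Let $R$ be the homogeneous coordinate ring of $\Gr_{d,n}$, generated by the Pl\"ucker coordinates $p_\mi$, where $\mi$ runs over the lattice $I(d,n)$ of $d$-subsets of $\{1,\ldots,n\}$. A maximal chain $\Cc$ in $I(d,n)$ assigns an explicit vector in $\mathbb Z^{N+1}$ to each standard monomial. For $f\in R\setminus\{0\}$, let $\mu_\Cc(f)$ be the smallest such vector occurring in the standard expansion of $f$ (Definition~\ref{Def:mu}).

\begin{theorem}[Fang-Littelmann]\label{Thm:main}
\leavevmode
\begin{enumerate}
\item Each $\mu_\Cc$ is a valuation with at most one-dimensional leaves.
\item Up to a permutation of the coordinates, its Newton-Okounkov body is the Gelfand-Tsetlin polytope. The standard monomials supported on a maximal chain define a unimodular simplex in it, and these simplices form a triangulation.
\item The minimum $\mu=\min_\Cc\mu_\Cc$ is a quasi-valuation. The classes of the standard monomials form a basis of $\gr_\mu R$, which is the discrete Hodge algebra
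\[
\mc[X_\mi\mid \mi\in I(d,n)]\,/\,(X_\mi X_\mj\mid \mi,\mj\text{ non-comparable}).
\]
\item There is a flat degeneration of $\Gr_{d,n}$ to $\Proj(\gr_\mu R)$, a reduced union of copies of $\mathbb P^N$ indexed by the maximal chains. It is compatible with all Schubert varieties.
\end{enumerate}
\end{theorem}

The difficulty lies in (1). In \cite{FL} the additivity of $\mu_\Cc$ is checked on the straightening relations. This needs their leading coefficient, taken from \cite{GL}, a case analysis of all other terms by means of corners of staircases, and an induction over pairs of corners. We instead substitute into the Pl\"ucker coordinates the band matrix with entries
\[
Y_{a,j}=y_{a,a+1}\,y_{a,a+2}\cdots y_{a,j}.
\]
Exchanging two indices shows that the diagonal term of every maximal minor is the lowest one, for all chains at once. So $\mu_\Cc$ is the exponent of the lowest term of a polynomial, and is therefore additive. The only other property of $R$ needed for (1) is that the standard monomials span it. We include the classical proof of this fact.

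Several earlier works are close to ours. Diagonal terms of minors are a standard tool \cite[Chapter 3]{Stu}, and the unimodular map from their exponents to Gelfand-Tsetlin patterns is due to Kogan and Miller \cite{KoM}; see also \cite{MM}. Our observation is that if this change of variables is made inside the matrix, then every maximal chain defines a diagonal term order. Valuations with an order polytope as Newton-Okounkov body have been obtained from products of root subgroups by Chiriv\`i, Fang and Littelmann \cite{CFL3}, and for all minuscule varieties by Spacek and Wang \cite{SW}. These papers compute the values by representation theory, and change the chain by operators on the set of chains and by full commutativity, respectively. None of this is needed here, not even that our matrices parametrise a dense subset of $\Gr_{d,n}$. Much more general quasi-valuations are provided by Seshadri stratifications \cite{CFL1} and LS algebras \cite{CFL2}, which rest on Rees valuations and on straightening laws. Our passage from (1) to (2) and (3) is a shortened form of the one in \cite{FL}, and the triangulation is that of Stanley \cite{Sta}.

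Section~\ref{Sec:Lattice} fixes the notation for distributive lattices. Part (1) of the theorem is proved in Section~\ref{Sec:Grass}, and the other parts in Section~\ref{Sec:Quasi}. Section~\ref{Sec:Gov}, which the proof does not use, treats the algebras governed by a lattice of \cite{FL}. The analogue of (1) stated there fails without a further hypothesis, and we determine exactly when it holds. Section~\ref{Sec:Rem} contains two remarks.

\section{Distributive lattices}\label{Sec:Lattice}

Let $\ml$ be a finite distributive lattice with minimal element $\mathbb O$. Let $P$ be the poset of its join-irreducible elements other than $\mathbb O$, and let $N=|P|$. By Birkhoff's theorem, the map $\ell\mapsto\spec(\ell)=\{m\in P\mid m\le\ell\}$ identifies $\ml$ with the lattice of order ideals of $P$. We write $\chi_\ell\in\mathbb R^P$ for the characteristic function of $\spec(\ell)$ and $\heit(\ell)$ for its cardinality.

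A maximal chain $\Cc$ in $\ml$ amounts to an order preserving enumeration $m_1,\ldots,m_N$ of $P$: the members of $\Cc$ are the ideals $\{m_1,\ldots,m_h\}$, $0\le h\le N$. Let $\be_0,\ldots,\be_N$ be the standard basis of $\mathbb Z^{N+1}$, and put
\[
\pi_\Cc:\mathbb R^P\to\mathbb R^N,\qquad u\mapsto u(m_1)\be_1+\cdots+u(m_N)\be_N .
\]
As in \cite{FL}, we order $\mathbb Z^{N+1}$ by comparing the coefficients of $\be_0,\be_N,\be_{N-1},\ldots,\be_1$ in turn. In particular $0<\be_1<\cdots<\be_N$.

A monomial $M=x_{\ell_1}\cdots x_{\ell_r}$ is \emph{standard} if its \emph{support} $\{\ell_1,\ldots,\ell_r\}\subseteq\ml$ is a chain. For every monomial we set
\begin{gather*}
v_\Cc(M)=\sum_{k=1}^r\bigl(\be_0+\pi_\Cc(\chi_{\ell_k})\bigr),\qquad
v(M)=\sum_{k=1}^r\bigl(\be_0+\be_1+\cdots+\be_{\heit(\ell_k)}\bigr),\\
w(M)=\sum_{k=1}^r\heit(\ell_k)^2 .
\end{gather*}

\begin{lemma}\label{Lem:min}
One has $v_\Cc(M)\ge v(M)$, with equality if and only if $M$ is supported on $\Cc$.
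\end{lemma}

\begin{proof}
The smallest sum of $h$ distinct vectors among $\be_1,\ldots,\be_N$ is $\be_1+\cdots+\be_h$. This is the claim for $M=x_\ell$. Now add over the factors of $M$.
\end{proof}

The \emph{order polytope} $\mathcal P$ consists of the order reversing maps $P\to[0,1]$. It contains $\Delta_\Cc=\conv\{\chi_\ell\mid\ell\in\Cc\}$. This is a unimodular simplex, since $\pi_\Cc$ sends the points $\chi_\ell$, $\ell\in\Cc$, to $\be_1+\cdots+\be_h$, $0\le h\le N$.

\begin{lemma}[cf. \cite{Sta}]\label{Lem:triang}
The simplices $\Delta_\Cc$ triangulate $\mathcal P$, and each $v_\Cc$ is injective on standard monomials.
\end{lemma}

\begin{proof}
Both claims follow once each $u\in\mathcal P$ is, in exactly one way, a convex combination $\sum t_k\chi_{\ell_k}$ with all $t_k>0$ and $\ell_1>\ell_2>\cdots$. The sets $\{u>s\}$, $0\le s<1$, form a chain of order ideals, and integrating their characteristic functions over $s$ gives such an expression. It is unique, because any such expression forces $\{u>s\}=\spec(\ell_k)$ for $t_1+\cdots+t_{k-1}\le s<t_1+\cdots+t_k$.
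\end{proof}

A \emph{quasi-valuation} on a $\mc$-algebra $A$ is a map $\mu:A\setminus\{0\}\to\mathbb Z^{N+1}$, invariant under nonzero scalars, with $\mu(f+g)\ge\min\{\mu(f),\mu(g)\}$ and $\mu(fg)\ge\mu(f)+\mu(g)$. Here $\mu(0)=\infty$. It is a \emph{valuation} if the last inequality is always an equality. Its \emph{leaves} are the spaces $\{\mu\ge\mathbf a\}/\{\mu>\mathbf a\}$, and their direct sum is the algebra $\gr_\mu A$.

\begin{definition}\label{Def:mu}
Let $A$ be a graded algebra with elements $x_\ell\in A_1$, $\ell\in\ml$, whose standard monomials form a basis. For a nonzero element $f=\sum c_MM$ written in this basis, put
\[
\mu_\Cc(f)=\min\{v_\Cc(M)\mid c_M\ne0\},\qquad \mu(f)=\min_\Cc\mu_\Cc(f).
\]
\end{definition}

These are the maps $\mu_{\Cc,\spec}$ and $\mu_{\spec}$ of \cite[Section 6]{FL}.

\section{Valuations on Grassmann varieties}\label{Sec:Grass}

\subsection{The lattice $I(d,n)$}
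We write the elements of $\ml=I(d,n)$ as increasing sequences $\mi=[i_1,\ldots,i_d]$, ordered componentwise, and take $x_\mi=p_\mi$. The poset $P$ is the rectangle
\[
P=\{(a,j)\mid 1\le a\le d,\ a<j\le a+n-d\},
\]
where $(a',j')\le(a,j)$ means $a'\ge a$ and $j'-a'\le j-a$. Indeed, the order ideals of this poset are exactly the sets
\[
\spec(\mi)=\{(a,j)\in P\mid j\le i_a\},\qquad \mi\in I(d,n).
\]
Thus $\heit(\mi)=\sum_a(i_a-a)$. The order polytope of this rectangle is the Gelfand-Tsetlin polytope of $\Gr_{d,n}$.

We regard $p_\mi$ as the minor $\det(z_{i_1},\ldots,z_{i_d})$ of a generic $d\times n$ matrix with columns $z_1,\ldots,z_n$. The following exchange argument is classical, see \cite[Chapter 3]{Stu}.

\begin{lemma}\label{Lem:span}
In $R$, every non-standard monomial $M$ is a linear combination of standard monomials $M'$ of the same degree with $w(M')>w(M)$.
\end{lemma}

\begin{proof}
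Let $p_\mi p_\mj$ divide $M$, with $\mi,\mj$ non-comparable and $\heit(\mi)\le\heit(\mj)$. Choose $s$ with $i_s>j_s$, so that $j_1<\cdots<j_s<i_s<\cdots<i_d$. Consider the signed sum of
\[
\det(z_{i_1},\ldots,z_{i_{s-1}},u_{s+1},\ldots,u_{d+1})\,\det(u_1,\ldots,u_s,z_{j_{s+1}},\ldots,z_{j_d})
\]
over the $(s,d+1-s)$-shuffles of $u_1,\ldots,u_{d+1}$. It is an alternating multilinear function of $d+1$ vectors in $\mc^d$, hence zero. Evaluating it at $z_{j_1},\ldots,z_{j_s},z_{i_s},\ldots,z_{i_d}$ gives $p_\mi p_\mj=\sum\pm p_{\mi'}p_{\mj'}$, where in each nonzero term some entries of $\mi$ have been exchanged with smaller entries of $\mj$. So $\heit(\mi')=\heit(\mi)-k$ and $\heit(\mj')=\heit(\mj)+k$ for some $k>0$, and $w$ increases strictly. There are finitely many monomials of each degree, so repeating this step ends in standard monomials.
\end{proof}

\subsection{The band matrix}
Let $S$ be the polynomial ring in $y_0$ and the variables $y_m$, $m\in P$. Define a $d\times n$ matrix $Y$ over $S$ by
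\[
Y_{a,j}=\begin{cases} y_{a,a+1}\,y_{a,a+2}\cdots y_{a,j}&\text{if } a\le j\le a+n-d,\\ 0&\text{otherwise,}\end{cases}
\]
so that $Y_{a,a}=1$. Let $Y_\mi$ be the submatrix with columns $\mi$. Specialising the generic matrix to $Y$, with its first row multiplied by $y_0$, gives a homomorphism
\[
\phi:R\to S,\qquad p_\mi\mapsto y_0\det Y_\mi .
\]

Let $\Cc$ be a maximal chain, with enumeration $m_1,\ldots,m_N$. Give the monomial $y_0^{r_0}y_{m_1}^{r_1}\cdots y_{m_N}^{r_N}$ the value $\sum r_i\be_i$, and let $\ord_\Cc(g)$ be the value of the lowest term of $g\in S\setminus\{0\}$. Lowest terms multiply, so $\ord_\Cc$ is a valuation on $S$ with at most one-dimensional leaves. Since $(a,j)>(a+1,j)$ whenever both lie in $P$, we have for every $\Cc$
\begin{equation}\label{Eq:column}
\ord_\Cc(y_{a,j})>\ord_\Cc(y_{a+1,j}).
\end{equation}

\begin{example}
For $\Gr_{2,4}$,
\[
Y=\begin{pmatrix}1&y_{1,2}&y_{1,2}y_{1,3}&0\\0&1&y_{2,3}&y_{2,3}y_{2,4}\end{pmatrix},
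\qquad \det Y_{[2,3]}=y_{1,2}y_{2,3}-y_{1,2}y_{1,3}.
\]
By \eqref{Eq:column} the first term is the lower one. Its variables are indexed by $\spec([2,3])$.
\end{example}

\begin{lemma}\label{Lem:diag}
For every maximal chain $\Cc$, the lowest term of $\det Y_\mi$ is the diagonal term $Y_{1,i_1}\cdots Y_{d,i_d}=\prod_{m\in\spec(\mi)}y_m$.
\end{lemma}

\begin{proof}
Any other nonzero term of the determinant has a factor $Y_{a,k}Y_{a+1,i}$ with $i<k$. Then $a+1\le i<k\le a+n-d$, so $Y_{a,i}Y_{a+1,k}$ is nonzero as well, and
\begin{equation}\label{Eq:swap}
\frac{Y_{a,k}\,Y_{a+1,i}}{Y_{a,i}\,Y_{a+1,k}}=\prod_{i<j\le k}\frac{y_{a,j}}{y_{a+1,j}} .
\end{equation}
By \eqref{Eq:column}, exchanging $i$ and $k$ gives a strictly lower term. Hence only the diagonal term can have the smallest value.
\end{proof}

\begin{theorem}\label{Thm:val}
The standard monomials form a basis of $R$, the map $\phi$ is injective, and $\mu_\Cc=\ord_\Cc\circ\,\phi$ for every maximal chain $\Cc$. In particular Theorem~\ref{Thm:main}(1) holds.
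\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:diag}, $\ord_\Cc\phi(M)=v_\Cc(M)$ for every monomial $M$. For standard monomials these values are distinct by Lemma~\ref{Lem:triang}. So a nontrivial linear combination $f=\sum c_MM$ of standard monomials satisfies $\phi(f)\ne0$ and
\[
\ord_\Cc\phi(f)=\min\{v_\Cc(M)\mid c_M\ne0\}.
\]
By Lemma~\ref{Lem:span}, every nonzero element of $R$ is such a combination.
\end{proof}

\section{Quasi-valuations and semi-toric degenerations}\label{Sec:Quasi}

In the first two subsections, $A$ is any algebra as in Definition~\ref{Def:mu} on which all $\mu_\Cc$ are valuations. By Theorem~\ref{Thm:val} we may take $A=R$. Additivity gives $\mu_\Cc(M)=v_\Cc(M)$ for all monomials, standard or not.

\subsection{Newton-Okounkov bodies}
The Newton-Okounkov body of $\mu_\Cc$ is the closed convex hull of the points $\frac1r\mu_\Cc(f)-\be_0$, where $r\ge1$ and $f\in A_r\setminus\{0\}$.

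\begin{proposition}\label{Prop:NO}
This body is $\pi_\Cc(\mathcal P)$. Restricting $f$ to the standard monomials supported on a maximal chain $\Cc'$ gives the unimodular simplex $\pi_\Cc(\Delta_{\Cc'})$, and these simplices triangulate the body.
\end{proposition}

\begin{proof}
The points in question are the averages $\pi_\Cc\bigl(\frac1r\sum_k\chi_{\ell_k}\bigr)$ with $x_{\ell_1}\cdots x_{\ell_r}$ standard. Those supported on $\Cc'$ have convex hull $\pi_\Cc(\Delta_{\Cc'})$. Now apply Lemma~\ref{Lem:triang}.
\end{proof}

\subsection{The quasi-valuation}

\begin{theorem}\label{Thm:quasi}
The map $\mu$ is a quasi-valuation on $A$. Let $M=x_{\ell_1}\cdots x_{\ell_r}$.
\begin{enumerate}
\item If $M$ is standard, then $\mu(M)=\sum_k\mu(x_{\ell_k})$, and $\mu(M)=\mu_\Cc(M)$ if and only if $M$ is supported on $\Cc$.
\item If $M$ is not standard, then $\mu(M)>\sum_k\mu(x_{\ell_k})$.
\item The classes of the standard monomials form a basis of $\gr_\mu A$, and
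\[
\gr_\mu A\simeq\mc[X_\ell\mid\ell\in\ml]\,/\,(X_\ell X_{\ell'}\mid \ell,\ell'\text{ non-comparable}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For every $\Cc$ we have $\mu_\Cc(f+g)\ge\min\{\mu(f),\mu(g)\}$ and $\mu_\Cc(fg)\ge\mu(f)+\mu(g)$. So $\mu$ is a quasi-valuation. A monomial is standard exactly when it is supported on some maximal chain. Hence Lemma~\ref{Lem:min} gives $\mu(M)=v(M)$ for standard $M$ and $\mu(M)>v(M)$ otherwise. Since $v(M)=\sum_k v(x_{\ell_k})=\sum_k\mu(x_{\ell_k})$, the same lemma yields (1) and (2).

Interchanging the two minima in Definition~\ref{Def:mu} gives
\[
\mu\Bigl(\sum c_MM\Bigr)=\min\{v(M)\mid c_M\ne0\}.
\]
So the standard monomials with $v(M)=\mathbf a$ give a basis of the leaf at $\mathbf a$. By (1) and (2), the product of the classes of two standard monomials $M,M'$ is the class of $MM'$ if $MM'$ is standard, and is zero otherwise. This is the multiplication table claimed in (3).
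\end{proof}

Parts (2) and (3) of Theorem~\ref{Thm:main} are now proved. To phrase them on $\mc(\Gr_{d,n})$, put $\nu_\Cc(f/g)=\mu_\Cc(f)-\mu_\Cc(g)\in\mathbb Z^N$ for nonzero $f,g\in R_r$. These are valuations, so $\nu=\min_\Cc\nu_\Cc$ is a quasi-valuation. As $\mu(f)=r\be_0+\nu(f/p_{\mathbb O}^r)$, it induces the same filtration of $R_r$ as $\mu$.

\subsection{Applications to semi-toric degenerations}
For $\mk=[k_1,\ldots,k_d]\in I(d,n)$, the Schubert variety $X(\mk)$ consists of the row spaces of the $d\times n$ matrices of rank $d$ whose $a$-th row vanishes beyond column $k_a$, for all $a$. The next statement is Theorem~\ref{Thm:main}(4).

\begin{corollary}\label{Cor:flat}
There is a flat projective family over $\mathbb A^1$ with fibre $\Gr_{d,n}$ over $t\ne0$ and fibre $\Proj(\gr_\mu R)$ over $0$. The latter is a reduced union of copies of $\mathbb P^N$, one for each maximal chain. Each $X(\mk)$ extends to a flat subfamily whose special fibre is cut out by the $X_\mi$ with $\mi\not\le\mk$.
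\end{corollary}

\begin{proof}
Let $\mathcal R\subset R[t,t^{-1}]$ be the free $\mc[t]$-module with basis $t^{-w(M)}M$, $M$ standard. For non-standard $M$, Lemma~\ref{Lem:span} says that $t^{-w(M)}M\in t\mathcal R$. Hence $\mathcal R$ is a subalgebra, $\mathcal R[t^{-1}]=R[t,t^{-1}]$, and $\mathcal R/t\mathcal R$ has the multiplication table of $\gr_\mu R$. The family is $\Proj\mathcal R$. Its special fibre is defined by the squarefree monomials $X_\mi X_\mj$ with $\mi,\mj$ non-comparable, so it is the reduced union of the coordinate subspaces given by the maximal chains.

If $i_a>k_a$ for some $a$, then $p_\mi$ vanishes on $X(\mk)$, because the first $a$ rows of the minor are supported in $a-1$ columns. On the other hand, setting $y_m=0$ for $m\notin\spec(\mk)$ puts the row space of $Y$ in $X(\mk)$, and preserves the lowest term of $\phi(M)$ whenever $M$ is supported in $[\mathbb O,\mk]$. The standard monomials with such support are therefore linearly independent on $X(\mk)$, and the others span its ideal $\mathfrak a$. So $\mathcal R\cap\mathfrak a[t,t^{-1}]$ is spanned by the corresponding part of the basis of $\mathcal R$. The quotient by this ideal is free over $\mc[t]$ and has the stated special fibre.
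\end{proof}

\section{Algebras governed by a lattice}\label{Sec:Gov}

Let $A$ be as in Definition~\ref{Def:mu}. Suppose that for all non-comparable $\ell_1,\ell_2$ the standard expansion has the form
\begin{equation}\label{Eq:straight}
x_{\ell_1}x_{\ell_2}=x_{\ell_1\vee\ell_2}x_{\ell_1\wedge\ell_2}+\sum c_{k_1,k_2}x_{k_1}x_{k_2},
\end{equation}
where the sum collects the \emph{further terms}, with $k_1\ge k_2$ and $c_{k_1,k_2}\ne0$. Let $\mSpec(\ell)$ be the set of maximal elements of $\spec(\ell)\cup\{\mathbb O\}$. In \cite[Definition 6.1]{FL}, $A$ is called \emph{governed by $\ml$} if, for each further term and all $m\ge m'$ with $m\in\mSpec(\ell_1\vee\ell_2)$ and $m'\in\mSpec(\ell_1\wedge\ell_2)$, one of the following holds:
\begin{enumerate}
\item[(i)] some element of $\mSpec(k_1)$ is larger than $m$;
\item[(ii)] $m\in\mSpec(k_1)$, and another element of $\mSpec(k_1)$ is larger than $m'$;
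\item[(iii)] $m\in\mSpec(k_1)$ and $m'\le k_2$.
\end{enumerate}
According to \cite[Theorem 6.3]{FL}, each $\mu_\Cc$ is then a valuation. The next example shows that this hypothesis is too weak.

\begin{example}
Let $\ml=\{\mathbb O<c<a,b<\mathbf 1\}$, with $a,b$ non-comparable. Let $A$ be the coordinate ring of the irreducible quadric
\[
x_ax_b=x_{\mathbf 1}(x_c+x_{\mathbb O}+x_{\mathbf 1})
\]
in $\mathbb P^4$. The monomials not divisible by $x_ax_b$ form a basis, and they are the standard ones. Both further terms satisfy (ii), since $\mSpec(\mathbf 1)=\{a,b\}$ and $m'=c$. So $A$ is governed by $\ml$. A valuation equal to $v_\Cc$ on standard monomials would take the value $v_\Cc(x_{\mathbf 1}x_c)$ on the left side and the different value $v_\Cc(x_{\mathbf 1}x_{\mathbb O})$ on the right side. Hence none exists.
\end{example}

The exact condition is as follows. The first step of the proof is the argument used to compare orders in \cite[Section 2]{CFL2}.

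\begin{theorem}\label{Thm:gov}
Assume \eqref{Eq:straight}. All $\mu_\Cc$ are valuations if and only if, for each further term, the function $\delta=\chi_{k_1}+\chi_{k_2}-\chi_{\ell_1}-\chi_{\ell_2}$ on $P$ is positive at every maximal element of its support.
\end{theorem}

\begin{proof}
Since $\chi_{\ell_1}+\chi_{\ell_2}=\chi_{\ell_1\vee\ell_2}+\chi_{\ell_1\wedge\ell_2}$, Lemma~\ref{Lem:triang} gives $\delta\ne0$. In an order preserving enumeration of $P$, the last element of the support of $\delta$ is maximal in the support. Every maximal element $m$ arises in this way: enumerate the elements $\not\ge m$ first. So the condition says that
\[
v_\Cc(x_{k_1}x_{k_2})>v_\Cc(x_{\ell_1}x_{\ell_2})\quad\text{for all }\Cc .
\]
If $\mu_\Cc$ is a valuation, the right side equals $\mu_\Cc(x_{\ell_1}x_{\ell_2})$, and the inequality follows from Definition~\ref{Def:mu} and $\delta\neq0$.

Conversely, assume the inequalities. By \eqref{Eq:straight}, a non-standard monomial $M$ is the sum of a monomial $M'$ with $v_\Cc(M')=v_\Cc(M)$ and $w(M')>w(M)$, and of a combination of monomials with larger $v_\Cc$. In each degree, descending induction on the lexicographically ordered pairs $(v_\Cc(M),w(M))$ gives $\mu_\Cc(M)=v_\Cc(M)$ for all monomials. When two standard expansions are multiplied, the product of their lowest terms is the only term with smallest $v_\Cc$. Hence $\mu_\Cc$ is additive.
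\end{proof}

Proposition~\ref{Prop:NO} and Theorem~\ref{Thm:quasi} apply to all these algebras. They thus cover every governed algebra on which the valuations of \cite{FL} exist, including the Hibi rings \cite{Hibi}, where there are no further terms.

\section{Remarks}\label{Sec:Rem}

\subsection{}
Theorem~\ref{Thm:quasi} corresponds to \cite[Theorem 6.4 and Corollary 6.5]{FL}. The assertion that $\mu(M)=\mu_\Cc(M)$ forces $M$ to be supported on $\Cc$ is printed there for all monomials. It has to be read for standard ones, because the minimum defining $\mu(M)$ is always attained by some chain.

\subsection{}
The matrix $Y$ also gives the toric degeneration of \cite{GL,Stu}. Give $y_0$ weight $0$ and $y_{a,j}$ weight $d-a$. By \eqref{Eq:swap}, the diagonal term is the only term of least weight in each minor. Let $w'(M)$ be the least weight occurring in $\phi(M)$. The level sets of $\sum\chi_{\ell_k}$ give a standard monomial with the same lowest term as $M=x_{\ell_1}\cdots x_{\ell_r}$, and the two differ by a combination of standard monomials with larger $w'$. Replacing $w$ by $w'$ in the proof of Corollary~\ref{Cor:flat} thus yields a flat family whose special fibre is given by the algebra of lowest terms $\gr_{\mu_\Cc}R$. This is the Hibi ring of $I(d,n)$.

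\end{document}
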